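\documentclass[english]{amsart}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\tG}{\widetilde{\mathbf{G}}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
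\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\title[Spherical homogeneous spaces over a base scheme]{Models of horospherical and spherical homogeneous spaces over a base scheme}
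\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a reductive group over any scheme on which $2$ is invertible. We decide when a given complex spherical homogeneous space has a $G$-equivariant model, and we classify these models. The Tits class criterion, known over fields of characteristic zero, is false in this generality. It has to be corrected by an explicit line bundle attached to the spherical roots of type $A_{2m-1}$. We also classify all the homogeneous spherical $G$-spaces over a normal base of generic characteristic zero, including those that degenerate, and we obtain a criterion for disconnected groups, which applies in particular over $\R$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

To give an equivariant real structure on a complex homogeneous space is to give a model of this space over $\R$, acted on by a prescribed real form $G$ of the group. For horospherical spaces, Moser-Jauslin and Terpereau proved in \cite[Theorem 0.1]{MJT} that a model exists exactly when the combinatorial datum is Galois-stable and the Tits class of $G$ dies in the second cohomology group of the automorphism group of the space. They also counted the models. Borovoi and Gagliardi showed in \cite[Theorem 1.13]{BG} that the same criterion holds for all spherical homogeneous spaces over all fields of characteristic zero. Here we replace the field by an arbitrary scheme $S$ over $R=\Z[1/2]$. The criterion then fails, and we determine the missing term.

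Let $\bG$ be a pinned split reductive group over $R$, and let $\Theta$ be its group of pinned automorphisms. Let $H \subseteq \bG_{\ov\Q}$ be a \emph{spherical} subgroup, that is, a Borel subgroup has a dense orbit in $\bG/H$. Let $\Theta_H \subseteq \Theta$ be the stabilizer of the conjugacy class of $H$, or equivalently of its Luna datum. The variety $\bG/H$ has a standard homogeneous model $\bX$ over $R$ (see \S~\ref{sec:family}). If $G$ is a reductive $S$-group, a \emph{spherical datum} of type $H$ on $G$ is a $(\bG_\ad \rtimes \Theta_H)$-subtorsor $\sS$ of $\Isom(\bG_S,G)$. Over a field, this is just a Luna datum that is stable under the Galois action defined by $G$. A \emph{model} of $\sS$ is a $G$-space over $S$ that becomes isomorphic to $\bX$ locally for the fppf topology, $G$ being identified with $\bG$ by a section of $\sS$.

The group $A=N_\bG(H)/H$ lies in an exact sequence
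\[ 1 \to A \to \T \to \Gm^\Sigma \to 1, \]
where $\T$ is the torus whose character group is the weight lattice of $\bG/H$, and $\Sigma$ is the set of spherical roots of $\bG/N_\bG(H)$. Twisting by $\sS$ gives an $S$-group $\un A$, a finite \'etale $S$-scheme $\un\Sigma$, a homomorphism $\kappa\colon Z(G) \to \un A$, and a connecting map $\partial\colon \Pic(\un\Sigma) \to H^2(S,\un A)$. We write $\delta(G) \in H^2(S,Z(G))$ for the Tits class.

We call $\sigma \in \Sigma$ \emph{odd} if $\sigma=\alpha_1+\dots+\alpha_n$ is the sum of the simple roots of a subdiagram of type $A_n$ with $n$ odd. An odd root has two \emph{ends}: the roots $\alpha_1$ and $\alpha_n$ if $n \geq 3$, and the two colors moved by $\sigma$ if $n=1$. The ends form an \'etale double cover of the odd part of $\un\Sigma$. Let $\cE$ be the line bundle of anti-invariant functions on this cover, extended by the trivial bundle on the rest of $\un\Sigma$.

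\begin{theorem} \label{th:1} \emph{(\S~\ref{sec:existence})}
Let $S$ be a scheme on which $2$ is invertible, let $G$ be a reductive $S$-group, and let $\sS$ be a spherical datum on $G$. Then $\sS$ has a model if and only if
\[ \Delta(\sS):=\kappa_*\delta(G)+\partial[\cE]=0 \quad \text{in } H^2(S,\un A). \]
In this case $H^1(S,\un A)$ acts simply transitively on the set of isomorphism classes of models.
\end{theorem}

Over a field the second term vanishes, and we get back the theorems of \cite{MJT} and \cite{BG}. In general it cannot be omitted. For instance, there are quasi-split forms of $\SL_4$ with trivial Tits class, over a smooth real threefold and over a ring of algebraic integers with $2$ inverted, for which $\SL_4/\SL_3$ has models Zariski-locally but not globally (Examples \ref{ex:SL part2} and \ref{ex:SL part3}).

We prove Theorem \ref{th:1} by reduction to the horospherical case. The datum $\sS$ has a horospherical contraction $\sS_0$, each model $X_0$ of $\sS_0$ defines a line bundle $\cN(X_0)$ on $\un\Sigma$, and a model of $\sS$ is the same thing as a model $X_0$ with a trivialization of $\cN(X_0)$. Sections of $\cN(X_0)$ that have zeros account for the homogeneous spaces whose fibers do not all have the same type.

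\begin{theorem} \label{th:2} \emph{(\S~\ref{sec:degenerate})}
Let $S$ be a normal integral noetherian $R$-scheme whose function field has characteristic zero, and let $G$ be a reductive $S$-group.
\begin{enumerate}[(i),leftmargin=*]
\item If the generic fiber of a homogeneous $G$-space over $S$ is spherical, then it is a model of the restriction of a unique spherical datum $\sS$ on $G$.
\item The groupoid of these homogeneous spaces with a given $\sS$ is equivalent to the groupoid of pairs $(X_0,t)$, where $X_0$ is a model of $\sS_0$ and $t$ is a section of $\cN(X_0)$ that vanishes at no generic point of $\un\Sigma$.
\item An effective Cartier divisor $\sfD$ on $\un\Sigma$ occurs as the divisor of $t$ if and only if $\Delta(\sS)=\partial[\cO(\sfD)]$. In this case $H^1(S,\un A)$ acts simply transitively on the isomorphism classes of spaces with invariants $(\sS,\sfD)$.
\end{enumerate}
\end{theorem}

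The correction term also appears over $\R$ once the group is allowed to be disconnected. The classes $\delta(G)$ and $[\epsilon]$ in the next statement are the analogues of $\delta(G)$ and $[\cE]$ in group cohomology.

\begin{theorem} \label{th:3} \emph{(\S~\ref{sec:disconnected})}
Let $k$ be a field of characteristic zero, let $G$ be a linear algebraic $k$-group with $G^0_{\ov k}=\bG_{\ov k}$, and put $\Gamma_G=\pi_0(G_{\ov k}) \rtimes \Gal(\ov k/k)$. There is a $G$-variety over $k$ that is $G^0$-isomorphic to $\bG/H$ over $\ov k$ if and only if $\Gamma_G$ preserves the Luna datum of $H$ and
\[ \kappa_*\delta(G)+\partial[\epsilon]=0 \quad \text{in } H^2(\Gamma_G,A(\ov k)). \]
In this case $H^1(\Gamma_G,A(\ov k))$ acts simply transitively on the isomorphism classes of such $G$-varieties.
\end{theorem}

Let us situate these results and our methods in the literature.
\begin{itemize}[leftmargin=*]
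\item Spherical spaces over a base scheme were introduced by Wedhorn \cite{Wed}. Extending a result of Knop and R\"ohrle, he shows that sphericity is an open and closed condition on flat subgroup schemes. His classification results concern embeddings over a field.
\item We rely on the description of $N_\bG(H)/H$ by Knop \cite{Kno96} and Losev \cite{Los}. The family of \S~\ref{sec:family} is a version of the horospherical contraction of Popov and Vinberg, close to the form given by Brion \cite{Bri}. In \cite{BG} a similar part is played by the moduli scheme of Alexeev and Brion. What we add is the exact action of $\Theta_H$ on this family, which is not needed over a field.
\item Signs attached to spherical roots of type $A$ also occur on the dual side, in the discussion of $L$-groups by Knop and Schalke \cite{KS}.
\item Symmetric varieties are compactified away from characteristic $2$ in \cite{DS}, and adjoint group schemes over any base in \cite{Li}. Forms of complete homogeneous varieties over any field are studied in \cite{BMS}. In characteristic $p$ there are spherical spaces that do not come from characteristic zero, and we say nothing about those.
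\end{itemize}

In \S~\ref{sec:subgroups} we compute the action of $\Theta_H$ and build the contraction family. Theorems \ref{th:1} and \ref{th:2} are proved in \S~\ref{sec:models}, and Theorem \ref{th:3} in \S~\ref{sec:disconnected}. Appendix \ref{sec:appendix} checks that the constructions of \S~\ref{sec:subgroups} can be carried out over $R$. It is not needed when $S$ is a $\Q$-scheme.

\smallskip
\noindent\textbf{Notation.}
Reductive groups have connected fibers. Torsors, gerbes and cohomology over $S$ refer to the fppf topology, and a \emph{space} is an algebraic space. A $G$-space is \emph{homogeneous} if it is smooth, separated, surjective and of finite type over $S$, with transitive action on the geometric fibers. If it has a section, then it is the quotient of $G$ by a flat closed subgroup scheme \cite[\S~5]{Wed}.

We write $\bT \subseteq \bB$ for the maximal torus and the Borel subgroup of $\bG$, $\bZ$ for the center, and $(e_\beta)$ for a Chevalley system extending the pinning. The simply-connected cover of $\bG_\ad$ is $\tG$, and we use the same letters for corresponding subgroups of $\bG$ and $\tG$. Groups act on functions by $(gf)(x)=f(g^{-1}x)$.

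\section{Spherical subgroups and pinned automorphisms} \label{sec:subgroups}

In this section we collect the facts that we need in characteristic zero, and then we describe the automorphisms of the pair $(\bG,\bG/H)$. Our general reference is \cite[\S~30]{Tim}.

\subsection{Generalities} \label{sec:generalities}
Conjugacy classes of spherical subgroups are classified by Luna data \cite{Los,BP}, so they are the same over all algebraically closed fields of characteristic zero. As $\bG$ is split, we may assume that $H$ is defined over $\Q$ \cite[Theorem 1.10]{BG}.

Let $M$ be the lattice of weights $\lambda$ of the $\bB$-semi-invariant rational functions $F_\lambda$ on $\bG/H$, and let $\T$ be the split torus with character group $M$. Let $P \supseteq \bB$ be the stabilizer of the open $\bB$-orbit, $P_u$ its unipotent radical, $\Phi_u$ the set of roots of $P_u$, and $P^-$ the opposite parabolic subgroup. The \emph{horospherical contraction} of $H$ is $H_0=\ker(P^- \to \T)$. Put $N=N_\bG(H)$. The following facts are known.

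\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item \label{F1} The variety $\bG/N$ has a wonderful compactification $W$. Its set $\Sigma$ of spherical roots is linearly independent and lies in the root lattice. The action of $N/H$ on the $F_\lambda$ identifies it with the kernel $A$ of $q=(\sigma)_{\sigma\in\Sigma}\colon \T \to \Gm^\Sigma$. See \cite[\S\S~6--7]{Kno96} and \cite[\S\S~1 and 3.2]{Los}.

\item \label{F2} The complement $\Omega \subseteq W$ of the colors is isomorphic to $P_u \times Z$, for a $\bT$-stable slice $Z=\Spec \Q[s_\sigma : \sigma \in \Sigma]$. Here $s_\sigma$ is $\bB$-semi-invariant of weight $-\sigma$. We have $W=\bG\cdot\Omega$. The orbit closures are the $W_J$, for $J \subseteq \Sigma$, where $W_J \cap \Omega$ is defined by $s_\sigma=0$ for $\sigma \notin J$. The origin $z \in Z$ has stabilizer $P^-$.

\item \label{F3} For a color $D$ of $W$, let $\omega_D$ be the weight, for $\tG$, of the canonical section $\phi_D$ of $\cO(D)$. Let $\rho_D(\lambda)$ be the order of $F_\lambda$ along the preimage of $D$ in $\bG/H$. For a simple root $\alpha$, the list of non-zero numbers $\langle\omega_D,\alpha^\vee\rangle$ is empty, $(1)$, $(2)$ or $(1,1)$. The last case occurs exactly when $\alpha \in \Sigma$, and then the two colors moved by $\alpha$ have distinct $\rho_D \in \Hom(M,\Z)$. See \cite[Lemma 30.24]{Tim} and \cite[Theorem 2]{Los}.

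\item \label{F4} For $\sigma \in \Sigma$, the variety $W_\sigma=W_{\{\sigma\}}$ is parabolically induced from a wonderful variety $W'_\sigma$ of rank one under the Levi subgroup $L_\sigma$ defined by the support of $\sigma$. It is the component through $z$ of the fixed locus of $Z(L_\sigma)^0$ in $W_\sigma$. These varieties were classified by Akhiezer; see \cite[Table 1]{Was}. If $\sigma$ is a simple root, then $W'_\sigma=\P^1\times\P^1$, and the two colors moved by $\sigma$ cut out on it one line of each ruling. Otherwise $W_\sigma$ and $W'_\sigma$ have no non-trivial equivariant automorphism, because the roots of types $B_n$ and $G_2$ that would give one are doubled in $\Sigma$ \cite[Theorem 2]{Los}.
\end{enumerate}

The variety $W$ is defined over $\Q$. So is each color, since it is determined by $(\omega_D,\rho_D)$. As $\bG/N$ is the variety of conjugates of $H$, the group $\bG_\ad \rtimes \Theta_H$ acts on it, and hence on $W$, over $\Q$. The group $\Theta_H$ fixes $z$ and permutes the lines $\Q s_\sigma$.

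\subsection{The sign of a spherical root}
The next computation is the source of the correction term.

\begin{lemma} \label{lem:sign}
Let $\theta \in \Theta_H$ fix $\sigma \in \Sigma$. Then $\theta s_\sigma=-s_\sigma$ if $\sigma$ is odd and $\theta$ exchanges its ends, and $\theta s_\sigma=s_\sigma$ otherwise.
\end{lemma}

\begin{proof}
We may compute on $W'_\sigma$, which is $\theta$-stable. If $\sigma$ is a simple root, then $\theta$ acts on $\P^1\times\P^1$ by an $\SL_2$-automorphism, so it is the identity or the exchange of the factors. It is the exchange precisely when $\theta$ exchanges the ends. Since $s_\sigma$ is proportional to the difference of the two affine coordinates, the result follows.

Let $\sigma$ be non-simple. By \ref{F4}, at most one automorphism of $W'_\sigma$ is compatible with a given automorphism of the adjoint group of $L_\sigma$. If $\theta$ fixes the support of $\sigma$ pointwise, it therefore acts trivially. The classification leaves two cases.

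\emph{The support has type $D_n$, with $n \geq 2$, and $\sigma=2\varepsilon_1$.} This includes $D_2=A_1\times A_1$ and $D_3=A_3$. Then $W'_\sigma=\P^{2n-1}$, and $s_\sigma$ is proportional to $(\sum_i x_ix_{-i})/x_1^2$, where $x_1$ is the linear form of highest weight. The automorphism $\theta$ acts by exchanging $x_n$ and $x_{-n}$, so it fixes $s_\sigma$.

\emph{The support has type $A_n$, with $n\geq 2$, and $\sigma=\alpha_1+\dots+\alpha_n$.} On $\SL_{n+1}$ we have $\theta(g)=J\,{}^t\!g^{-1}J^{-1}$, where $J$ is antidiagonal with alternating entries $\pm1$. Thus ${}^t\!J=(-1)^nJ$. We have $W'_\sigma=\P^n\times\P^n$, where $g$ acts by $(g,\theta(g))$, and $\theta$ must act by exchanging the factors. Now $s_\sigma$ is proportional to ${}^tvJ^{-1}w/(v_{n+1}w_{n+1})$, which the exchange multiplies by $(-1)^n$.
\end{proof}

Let $\epsilon$ be the following $\Theta_H$-equivariant family of free $R$-modules of rank one, indexed by $\Sigma$. Its member at an odd root is the module of anti-invariant functions on the two ends, and its other members are $R$. Such a family is determined up to isomorphism by the characters of the stabilizers of the elements of $\Sigma$. Those of $\epsilon$ are the signs of Lemma \ref{lem:sign}.

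\subsection{The contraction family} \label{sec:family}
By Proposition \ref{prop:W}, for a suitable choice of $Z$ and of the $s_\sigma$, the variety $W$ has a smooth projective model over $R$. This model carries an action of $\bG_\ad\rtimes\Theta_H$ and is covered by the translates of $\Omega=P_u\times\Spec R[s_\sigma]$. We still denote it by $W$.

\begin{remark} \label{rk:linearization}
Let $\cL$ be a line bundle on a regular integral $\bG$-scheme $Y$. A linearization of $\cL$ over a dense stable open subset of the generic fiber extends to $Y$. Indeed, it is a rational isomorphism between two line bundles on $\bG\times Y$, whose divisor has the form $\bG\times E$. Restricting to $\{1\}\times Y$ gives $E=0$.
\end{remark}

The map $\bT\to\T$ restricts to $\kappa\colon\bZ\to A$. We embed $\bZ$ in $\bG\times\T$ by $\zeta\mapsto(\zeta,\kappa(\zeta)^{-1})$, and we put
\[ K=\big((\bG\times\T)/\bZ\big)\rtimes\Theta_H, \qquad \ov K=K/\T=\bG_\ad\rtimes\Theta_H. \]

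\begin{proposition} \label{prop:family}
There are a $\T$-torsor $\cX\to W$ over $R$, a compatible action of $K$ on $\cX$, and a $K$-equivariant morphism $\cX\to\A^\Sigma$, with fibers denoted by $\cX_t$, such that the following hold.
\begin{enumerate}[(i),leftmargin=*]
\item On $\A^\Sigma$, the group $\bG$ acts trivially, $a \in \T$ acts by $q(a)^{-1}$, and $\Theta_H$ acts by signed permutations, as on $\epsilon$.
\item The scheme $\cX$ is a homogeneous $\bG$-space over $\A^\Sigma$. The preimage of $\Omega$ meets each geometric fiber in its open $\bB$-orbit.
\item We have $\cX_0=\bG/H_0$. The fiber $\bX:=\cX_1$ over $1=(1,\dots,1)$ is isomorphic to $\bG/H$ over $\ov\Q$, compatibly with the maps to $W$.
\item The functors of $\bG$-automorphisms of $\cX_0$ and $\cX_1$ are $\T$ and $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\lambda\in M$, let $\cL_\lambda=\cO_W(\sum_D\rho_D(\lambda)D)$, where the colors are replaced by their closures, and let $f_\lambda$ be its canonical rational section. Over $(\bG/N)_\Q$, sending $f_\lambda$ to $F_\lambda$ identifies $\cL_\lambda$ with an $A$-eigensheaf of the direct image of $\cO_{\bG/H}$. By Remark \ref{rk:linearization}, $\cL_\lambda$ has a $\bG$-linearization for which $f_\lambda$ has weight $\lambda$. This property determines the linearization. Hence $\bG\rtimes\Theta_H$ acts on the $\T$-torsor
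\[ \cX=\Spec_W \bigoplus_{\lambda\in M}\cL_\lambda, \qquad\text{with } \theta f_\lambda=f_{\theta\lambda}. \]
We let $\T$ act so that $f_\lambda$ has weight $\lambda$. Then $\bZ$ acts through $\kappa$, and we obtain an action of $K$.

The section $t_\sigma=s_\sigma f_\sigma$ of $\cL_\sigma$ has weight zero, and its divisor is a boundary divisor of $W$. So it is a $\bG$-invariant regular function on $\cX$, of weight $\sigma$ for $\T$. These functions define $\cX\to\A^\Sigma$. By Lemma \ref{lem:sign}, (i) holds after multiplying the $s_\sigma$ by units of $R$.

The preimage of $\Omega$ is $P_u\times\T\times\A^\Sigma$, with coordinates $f_\lambda$ on $\T$ and $t_\sigma$ on $\A^\Sigma$. It is smooth over $\A^\Sigma$, its fibers are $\bB$-orbits, and its translates cover $\cX$. This gives (ii).

The fiber $\cX_0$ is an equivariant $\T$-torsor over $\bG/P^-$, and $\bT$ acts over $z$ through $\bT\to\T$. Hence $\cX_0=\bG/H_0$. Over $\ov\Q$, normalize the $F_\lambda$ so that $F_{\lambda+\mu}=F_\lambda F_\mu$ and $F_\sigma=s_\sigma^{-1}$. Then $f_\lambda\mapsto F_\lambda$ defines an equivariant map $\bG/H\to\cX_1$ of $A$-torsors over $\bG/N$, which proves (iii).

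Over $\Q$, the functors in (iv) are the reduced groups $N_\bG(H_0)/H_0$ and $N/H$, so (iv) follows from \ref{F1}. Over $R$ it is Proposition \ref{prop:aut}.
\end{proof}

\begin{corollary} \label{cor:aut}
The sheaf of automorphisms of the pair $(\bG,\cX_0)$ that act on $\bG$ through $\ov K$ is $K$. For the pair $(\bG,\bX)$, it is the stabilizer $K_1\subseteq K$ of $1\in\A^\Sigma$. Moreover $K/K_1=\Gm^\Sigma$.
\end{corollary}

\begin{proof}
As $q$ is surjective, $K/K_1=\Gm^\Sigma$ and $K_1$ is an extension of $\ov K$ by $A$. Likewise $K$ is an extension of $\ov K$ by $\T$. Now apply Proposition \ref{prop:family}~(iv).
\end{proof}

\begin{example} \label{ex:SL part1}
Let $\bG=\SL_{n+1}$ and $H=\SL_n$, with $n\geq2$. Then $M=\Z\varpi_1\oplus\Z\varpi_n$, the only element of $\Sigma$ is $\varpi_1+\varpi_n=\alpha_1+\dots+\alpha_n$, and $A=\Gm$. The group $\Theta_H=\Theta$ has order $2$ and exchanges $\varpi_1$ and $\varpi_n$. The lifts of its generator to $\bG/H$ are the maps $(v,w)\mapsto(aw,(-1)^na^{-1}v)$ of the quadric ${}^tvJ^{-1}w=1$. They have order $2$ if $n$ is even, and order $4$ if $n$ is odd.
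\end{example}

\section{Equivariant models} \label{sec:models}

In this section $S$ is an $R$-scheme, $G$ is a reductive $S$-group, and $\sS$ is a spherical datum of type $H$ on $G$. Thus $\sS$ is a $\ov K$-torsor. Since $\Theta_H\subseteq\Theta_{H_0}$, it is contained in a unique datum $\sS_0$ of type $H_0$.

\subsection{A cohomological invariant}
We twist by $\sS$ the objects on which $\Theta_H$ acts. From $\Sigma$ and $\epsilon$ we obtain the finite \'etale scheme $\un\Sigma$ and the line bundle $\cE$ of the introduction. From \ref{F1} we obtain an exact sequence
\[ 1\to\un A\to\un\T\xrightarrow{\ q\ }\Res_{\un\Sigma/S}\Gm\to1. \]
Torsors under the last group are line bundles on $\un\Sigma$.

Gerbes banded by $\un A$ are classified by $H^2(S,\un A)$. Such a gerbe has an object over $S$ if and only if its class is zero, and then $H^1(S,\un A)$ acts simply transitively on the isomorphism classes of these objects \cite[Chp.~IV]{Gir}.

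\begin{definition}
For a line bundle $\cM$ on $\un\Sigma$, let $\partial[\cM]\in H^2(S,\un A)$ be the class of the gerbe of lifts of $\cM$ to a $\un\T$-torsor. The \emph{Tits class} $\delta(G)\in H^2(S,Z(G))$ is the class of the gerbe of lifts of the $(\bG_\ad\rtimes\Theta)$-torsor $\Isom(\bG_S,G)$ to $\bG\rtimes\Theta$. We put $\Delta(\sS)=\kappa_*\delta(G)+\partial[\cE]$.
\end{definition}

The gerbe defining $\delta(G)$ is also the gerbe of lifts of $\sS$ to $\bG\rtimes\Theta_H$. Over a field, $\delta(G)$ is the coboundary of the cocycle that presents $G$ as an inner twist of a quasi-split group. Hence $\kappa_*\delta(G)$ is the invariant used in \cite{MJT} and \cite{BG}.

\subsection{Existence and number of models} \label{sec:existence}
By Corollary \ref{cor:aut} and descent, the models of $\sS$ correspond to the lifts of the torsor $\sS$ to $K_1$. In the same way the models $X_0$ of $\sS_0$ correspond to its lifts to $K$. We view $\A^\Sigma$ as a $K$-equivariant family of lines indexed by $\Sigma$. Twisting it by the $K$-torsor of $X_0$ gives a line bundle $\cN(X_0)$ on $\un\Sigma$. We also twist the morphism $\cX\to\A^\Sigma$, and we denote by $X(X_0,t)$ its fiber over a section $t$ of $\cN(X_0)$. This is a homogeneous $G$-space over $S$.

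\begin{proposition} \label{prop:equivalence}
The functor $(X_0,t)\mapsto X(X_0,t)$ is an equivalence from the groupoid of models of $\sS_0$ equipped with a nowhere vanishing section of $\cN(X_0)$ to the groupoid of models of $\sS$.
\end{proposition}

\begin{proof}
A $K_1$-torsor is the same thing as a $K$-torsor with a section of the associated bundle with fiber $K/K_1=\Gm^\Sigma$. Under this correspondence, the twist of $\cX_1$ is $X(X_0,t)$.
\end{proof}

\begin{proposition} \label{prop:class}
Let $\cM$ be a line bundle on $\un\Sigma$. The stack $\sG(\cM)$ of models $X_0$ of $\sS_0$ equipped with an isomorphism $\cM\simeq\cN(X_0)$ is a gerbe banded by $\un A$. Its class is $\Delta(\sS)-\partial[\cM]$.
\end{proposition}

\begin{proof}
The models of $\sS_0$ form a gerbe banded by $\un\T$, and $a\in\un\T$ acts on $\cN(X_0)$ by $q(a)^{-1}$. As $q$ is surjective with kernel $\un A$, the first assertion follows.

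Suppose first that $\cM=\cE$. The bundle $\cN(X_0)\otimes\cE^{-1}$ is associated with the action of $K$ on $\A^\Sigma$ in which $\Theta_H$ permutes the coordinates without signs. For this action the stabilizer of $1$ is
\[ K'=\big((\bG\times A)/\bZ\big)\rtimes\Theta_H. \]
So $\sG(\cE)$ is the gerbe of lifts of $\sS$ to $K'$. But $K'$ is the push-out along $\kappa$ of the extension $\bG\rtimes\Theta_H$ of $\ov K$ by $\bZ$. Hence $[\sG(\cE)]=\kappa_*\delta(G)$.

In general, let $\sG'$ be the gerbe of $\un\T$-torsors $E$ with an isomorphism $q_*E\simeq\cE\otimes\cM^{-1}$. Twisting $X_0$ by $E$ replaces $\cN(X_0)$ by $\cN(X_0)\otimes(q_*E)^{-1}$. This defines a morphism $\sG(\cE)\times\sG'\to\sG(\cM)$, which induces the multiplication $\un A\times\un A\to\un A$ on bands. Therefore $[\sG(\cM)]=\kappa_*\delta(G)+\partial[\cE]-\partial[\cM]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
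By Proposition \ref{prop:equivalence}, the stack of models of $\sS$ is $\sG(\cO)$. By Proposition \ref{prop:class}, this is a gerbe banded by $\un A$ with class $\Delta(\sS)$.
\end{proof}

\begin{corollary}
Suppose that $S$ is the spectrum of a semi-local ring, or that $G$ is an inner form of $\bG$, or that $\Sigma$ has no odd root (for instance, $H$ is horospherical). Then $\sS$ has a model if and only if $\kappa_*\delta(G)=0$.
\end{corollary}

\begin{proof}
In each case $\cE$ is trivial.
\end{proof}

\begin{example} \label{ex:SL part2}
We continue Example \ref{ex:SL part1}, with $n\geq3$ odd. Let $\pi\colon S'\to S$ be an \'etale double cover, and write $\pi_*\cO_{S'}=\cO_S\oplus L$, with $L$ the anti-invariant part. Let $G$ be the twist of $\SL_{n+1}$ by the $\Theta$-torsor $S'$. It is a quasi-split special unitary group, and $\delta(G)=0$ by construction. Here $\un\Sigma=S$, $\cE=L$, $\un\T=\Res_{S'/S}\Gm$, and $q$ is the norm. By Theorem \ref{th:1}, \emph{the space $\SL_{n+1}/\SL_n$ has a $G$-equivariant model if and only if $L$ is the norm of a line bundle on $S'$.}

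Take for $\pi$ the cover $\SL_2\to\PGL_2$, over $\R$ or over $\C$. Then $\Pic(S')=0$, while $L$ is non-trivial because the units on $\SL_2$ are constant. So there is no model, although the datum is stable and the Tits class is trivial.
\end{example}

\begin{remark}
Proposition \ref{prop:family}~(iv) fails in characteristic $2$, even for horospherical spaces. If $U$ is a maximal unipotent subgroup of $\PGL_2$, then $U$ acts trivially on $\mathfrak{pgl}_2/\mathfrak u$ in characteristic $2$. The automorphism group scheme of $\PGL_2/U$ then has a two-dimensional Lie algebra, whereas $\T=\Gm$.
\end{remark}

\subsection{Homogeneous spaces that degenerate} \label{sec:degenerate}
The stabilizer subgroup scheme of $\bG\times\cX$ is flat over $\cX$, by Proposition \ref{prop:family}~(ii). It is $\T$-invariant, so it descends to a flat closed subgroup scheme $\cH$ of $\bG\times W$. In characteristic zero, its fiber at $gN$ is $gHg^{-1}$.

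\begin{lemma} \label{lem:extension}
Let $S$ be as in Theorem \ref{th:2}, and let $H'\subseteq\bG_S$ be a flat closed subgroup scheme whose geometric generic fiber is conjugate to $H$. Then $H'=w^*\cH$ for some $w\in W(S)$.
\end{lemma}

\begin{proof}
The generic fiber of $H'$ is a point of $\bG/N$ with values in the function field of $S$. Its closure $S'\subseteq W_S$ is integral, and it is proper and birational over $S$. The pull-backs of $H'$ and $\cH$ to $S'$ are flat closed subschemes of $\bG_{S'}$ with the same generic fiber, so they are equal. Thus the subgroup $\cH_w$ is constant as $w$ runs over a geometric fiber of $S'\to S$.

By Proposition \ref{prop:family}~(ii), we have $gw\in\Omega$ if and only if $\bB g\cH_w$ is dense in $\bG$. Hence each geometric fiber of $S'\to S$ lies in one translate of $\Omega$. Being complete and affine, it is finite. So $S'\to S$ is finite and birational, and it is an isomorphism because $S$ is normal.
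\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
(i) The stabilizers of the geometric points of the generic fiber form a Galois-stable conjugacy class. As $S$ is normal and noetherian, the $\Theta$-torsor associated with $G$ is given by a continuous homomorphism $\pi_1(S)\to\Theta$ \cite[Exp.~X, \S~5]{SGA3}. The Galois group of the function field surjects onto $\pi_1(S)$, so the datum extends uniquely to $S$.

(ii) We show that $(X_0,t)\mapsto X(X_0,t)$ is an equivalence. Both sides are stacks on the small \'etale site of $S$. We may therefore work locally, and assume that $\sS$ and the $K$-torsors involved are trivial.

For full faithfulness, let $t,t'\in\A^\Sigma(S)$ lie generically in $\Gm^\Sigma$, and let $\varphi\colon\cX_t\to\cX_{t'}$ be an isomorphism. By Proposition \ref{prop:equivalence}, it is given generically by a unique point $a$ of $\T$ over the function field, with $a\cdot t=t'$. Now $\varphi$ preserves the union of the open $\bB$-orbits of the fibers, on which the $f_\lambda$ are units. So $\lambda(a)=f_\lambda/\varphi^*f_\lambda$ is a unit on $S$ for every $\lambda \in M$. Thus $a\in\T(S)$, and $\varphi=a$ by density.

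For essential surjectivity, we may assume that the given space has a section. It is then $\bG_S/H'$ with $H'$ flat, and $H'=w^*\cH$ by Lemma \ref{lem:extension}. Locally $w$ lifts to a point $x\in\cX(S)$. Let $t$ be its image in $\A^\Sigma(S)$. Then $\cX_t$ is homogeneous and its section $x$ has stabilizer $H'$, so $\cX_t\simeq\bG_S/H'$.

(iii) The pairs $(X_0,t)$ such that $t$ has divisor $\sfD$ are the objects of $\sG(\cO(\sfD))$. Apply Proposition \ref{prop:class}.
\end{proof}

\begin{remark}
The space $X(X_0,t)$ is a model of $\sS$ exactly over the complement of the image of $\sfD$. Indeed, where some $t_\sigma$ vanishes, the stabilizer of $t$ in $\T$ has dimension greater than $\dim A$. So, over these bases, the models can be characterized without reference to $\bX$: they are the homogeneous spaces with generic datum $\sS$ whose fibers have automorphism groups of constant dimension.
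\end{remark}

\begin{example} \label{ex:SL part3}
In Example \ref{ex:SL part2}, take $S=\Spec\cO_F[1/2]$ with $F=\Q(\sqrt{-35})$. The class number of $F$ is $2$ and the prime $2$ is inert, so $\Pic(S)$ has order $2$. Let $S'$ be given by the Hilbert class field $F(\sqrt5)$. The norm $\Pic(S')\to\Pic(S)$ is zero by class field theory. On the other hand $L=\mathfrak p^{-1}\sqrt5$, where $\mathfrak p^2=(5)$, and $\mathfrak p$ is not principal since $a^2+35b^2=20$ has no integer solution. By Theorem \ref{th:2}, the divisors $\sfD$ that occur are exactly the non-principal effective ones. In particular, every homogeneous $G$-space over $S$ whose generic fiber is a form of $\SL_{n+1}/\SL_n$ degenerates at some prime.
\end{example}

\section{Disconnected groups} \label{sec:disconnected}

In this section we use the notation of Theorem \ref{th:3}, and all cochains are continuous. The group $E=G(\ov k)\rtimes\Gal(\ov k/k)$ acts on $\bG_{\ov k}$ by semilinear automorphisms. The stabilizer $E'\subseteq E$ of the pinning lies in an exact sequence
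\[ 1\to\bZ(\ov k)\to E'\to\Gamma_G\to1, \]
whose class we call $\delta(G)$. The group $E'$ acts on $\bG_{\ov k}$ through a homomorphism $\Gamma_G\to\Theta\times\Gal(\ov k/k)$.

If $\Gamma_G$ preserves the Luna datum, this homomorphism takes values in $\Theta_H\times\Gal(\ov k/k)$, so $\Gamma_G$ acts semilinearly on $\cX_{\ov k}$ and on $\A^\Sigma_{\ov k}$. The signs of Lemma \ref{lem:sign} then define a cocycle $\gamma\mapsto\gamma\cdot 1\in\{\pm1\}^\Sigma$. We denote by $[\epsilon]\in H^1(\Gamma_G,\Gm^\Sigma(\ov k))$ its class, which is killed by $2$.

\begin{proof}[Proof of Theorem \ref{th:3}]
Since $\bX_{\ov k}$ is quasi-projective, the varieties in question correspond to the continuous semilinear actions of $E$ on $\bX_{\ov k}$ that extend the action of $\bG(\ov k)$. If there is one, then $\Gamma_G$ preserves the conjugacy class of $H$. We assume this from now on.

Let $\widetilde\Gamma$ be the stabilizer of $1\in\A^\Sigma$ in $\T(\ov k)\rtimes\Gamma_G$. It is an extension of $\Gamma_G$ by $A(\ov k)$, with class $\partial[\epsilon]=-\partial[\epsilon]$. By Proposition \ref{prop:family}~(iv), its fiber over $\gamma$ is the set of all semilinear automorphisms of $\bX_{\ov k}$ compatible with $\gamma$. We have $E=\bG(\ov k)E'$ and $\bG(\ov k)\cap E'=\bZ(\ov k)$. So the required actions correspond to the homomorphisms $E'\to\widetilde\Gamma$ over $\Gamma_G$ that induce $\kappa$ on $\bZ(\ov k)$. One exists if and only if $\kappa_*\delta(G)=\partial[\epsilon]$. Two of them differ by a cocycle $\Gamma_G\to A(\ov k)$, and they give isomorphic varieties if and only if this cocycle is a coboundary.
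\end{proof}

\begin{example}
Let $k=\R$ and $G=\SL_2\times\mathrm O_2$, so that $\delta(G)=0$. Let $G^0=\SL_2\times\mathrm{SO}_2$ act on $\SL_2$ by left and right translations. Then $\Sigma$ consists of the simple root, and the reflections of $\mathrm O_2$ preserve the Luna datum and exchange the two colors. The action does not extend to $G$, even over $\C$, since the elements of $\SL_2(\C)$ that invert a maximal torus have order $4$. Hence $\partial[\epsilon]\neq0$.
\end{example}

\appendix

\section{The contraction family over \texorpdfstring{$\Z[1/2]$}{Z[1/2]}} \label{sec:appendix}

In this appendix we prove the two auxiliary statements used in \S~\ref{sec:family}. Until Proposition \ref{prop:W}, the letters $W$ and $\Omega$ denote the $\Q$-varieties of \S~\ref{sec:generalities}. Over $\Q$ we already have the bundles $\cL_\lambda$ and their sections $f_\lambda$.

\subsection{A canonical slice}

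\begin{lemma} \label{lem:slice}
Let $C$ be an $R$-algebra. Consider a $\tG$-scheme over $C$ with a $\bB$-stable open subscheme $P_u\times Z'$, where $Z'=\Spec C[\Lambda]$ is $\bT$-stable and $\Lambda$ is a monoid of characters of $\bT$. For each $\beta\in\Phi_u\cap(-\Lambda)$, let $\psi_\beta$ be a section of a linearized line bundle that is invertible on $P_u\times Z'$ and $\bB$-semi-invariant of weight $\beta$ or $2\beta$. Then $P_u\times Z'\to Z'$ has a unique $\bT$-equivariant section along which all the functions $\eta_\beta=(e_{-\beta}\psi_\beta)/\psi_\beta$ vanish. The same holds with $\bG$ in place of $\tG$.
\end{lemma}

\begin{proof}
Let $u_\beta$ be the root subgroups, and let $\chi^{-\beta}\in C[\Lambda]$ be the monomial of weight $-\beta$. The equivariant sections are the maps $x\mapsto u(x)x$ with $u=\prod_\beta u_\beta(c_\beta\chi^{-\beta})$ and $c_\beta\in C$. The value of $\eta_\beta$ at $u(x)x$ is the value at $x$ of $(\xi\psi_\beta)/\psi_\beta$, where $\xi=\mathrm{Ad}(u(x)^{-1})e_{-\beta}$. Since the positive root vectors kill $\psi_\beta$, it equals $(m c_\beta+r_\beta)\chi^{-\beta}(x)$. Here $m\in\{\pm2,\pm4\}$ comes from $[e_\beta,e_{-\beta}]$, and $r_\beta$ is a polynomial in the $c_\gamma$ with $\gamma$ of smaller height than $\beta$. This triangular system has a unique solution.
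\end{proof}

We choose $Z\subseteq\Omega$ by Lemma \ref{lem:slice}, with $\psi_\beta=f_\beta$. By uniqueness, $Z$ is $\Theta_H$-stable. Let $y_\beta$, for $\beta\in\Phi_u$, be the coordinates on $P_u$ given by an ordering of the root subgroups. Then $\Omega=\Spec\Q[y,s]$ and $Z=\{y=0\}$. If $\beta\notin\N\Sigma$, then every function of weight $-\beta$ on $\Omega$ vanishes on $Z$. In particular $(e_{-\beta}f_\beta)/f_\beta$ vanishes on $Z$ for all $\beta\in\Phi_u\cap M$.

\begin{lemma} \label{lem:psi}
For each $\beta\in\Phi_u\cap\Q\Sigma$, there is a Laurent monomial $\psi_\beta$ in the $\phi_D$, of weight $\beta$ or $2\beta$, such that $(e_{-\beta}\psi_\beta)/\psi_\beta$ vanishes on $Z$.
\end{lemma}

\begin{proof}
If $\beta\in\Z\Sigma$, take $f_\beta$. Otherwise the vanishing is automatic, and it suffices to show that $2\beta\in\sum\Z\omega_D$. Write $\beta=\sum x_D\omega_D$ with $x_D\in\Q$, and join two colors by an edge when a simple root moves both. By \ref{F3}, $x_D+x_{D'}\in\Z$ along each edge. Consider a connected component of this graph. If it contains an odd cycle, or a color that is the only one moved by some simple root, then $2x_D\in\Z$ on it. Otherwise it is bipartite and the alternating sum of its $\omega_D$ is zero. Subtracting a multiple of this relation makes its $x_D$ integers.
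\end{proof}

\subsection{Three basic varieties}
By \ref{F4} and \cite[Table 1]{Was}, each $\sigma\in\Sigma$ is of one of the following kinds.
\begin{enumerate}[(a),leftmargin=*]
\item $\sigma=\beta_1$ is a root, and the generic stabilizer of $W_\sigma$ is connected.
\item $\sigma=2\beta_1$ is twice a root.
\item $\sigma=\beta_1+\beta_2$, where $\pm\beta_1,\pm\beta_2$ are the only roots in their span. The support has type $D_n$ with $\beta_i=\varepsilon_1\pm\varepsilon_n$, or type $B_3$ with $\beta_1=\varepsilon_1+\varepsilon_3$ and $\beta_2=\varepsilon_2$.
\end{enumerate}
The $\beta_i$ are not orthogonal to $\sigma$, so they lie in $\Phi_u$. Let $T_\sigma$ be the largest subtorus of $\bT$ killed by the $\beta_i$, and let $G_\sigma$ be its centralizer. Let $Y_\sigma$ be the component through $z$ of the $T_\sigma$-fixed locus in $W_\sigma$. It is smooth and complete, and $Y_\sigma\cap\Omega$ is the affine space with coordinates $y_i=y_{\beta_i}$ and $s=s_\sigma$.

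\begin{lemma} \label{lem:orbits}
The group $G_\sigma$ has two orbits in $Y_\sigma$, and both meet $\Omega$. This remains true, over any algebraically closed field, when $W_\sigma$ is replaced by a smooth complete variety with the same local structure \ref{F2}.
\end{lemma}

\begin{proof}
In a homogeneous space, the connected components of the fixed locus of a torus are orbits of its centralizer. So $Y_\sigma$ consists of an open orbit and of closed orbits of codimension one, the latter contained in $\bG z$. One of them is given by $s=0$ in $\Omega$. Suppose that there is another one, $E$. An invariant valuation of $Y_\sigma$ is determined by its value on $s$, so $s$ has a pole along $E$. Let $z'$ be the $\bT$-fixed point in the open $(\bB\cap G_\sigma)$-orbit of $E$. The tangent weights of $Y_\sigma$ at $z'$ are positive multiples of the $\beta_i$ and of $-\sigma$, so they lie in no open half-space. But $z'$ is a Weyl group translate of $z$, and the tangent weights of $W_\sigma$ at $z$ are $\sigma$ and the elements of $\Phi_u$. This is a contradiction.
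\end{proof}

Thus $Y_\sigma$ is a wonderful variety of rank one for $\SL_2$ or $\SL_2\times\SL_2$. Over $\ov\Q$, after rescaling $s$, it is therefore the following variety.
\begin{equation} \label{eq:table}
\begin{array}{llll}
\text{(a)} & \P^1\times\P^1, & (y_1+s,\,y_1-s), & e_{-\beta_1}y_1=y_1^2+s^2;\\[2pt]
\text{(b)} & \mathrm{Sym}^2\P^1, & \{y_1\pm\sqrt s\}, & e_{-\beta_1}y_1=y_1^2+s;\\[2pt]
\text{(c)} & \P(\mathrm{Mat}_2), & \left(\begin{smallmatrix}y_1y_2+s&y_1\\ y_2&1\end{smallmatrix}\right), & e_{-\beta_1}y_2=-s.
\end{array}
\end{equation}
In case (a) we use the choice of $Z$: in these coordinates $e_{-\beta_1}s=2y_1s$, so the slice is indeed $y_1=0$.

\begin{lemma} \label{lem:weights}
In case {\rm(a)}, the points $x_1=(0,\infty)$ and $x_2=(\infty,0)$ of $Y_\sigma$ are distinguished by the $\bT$-weights of the tangent bundle of $W_\sigma$, or by those of some $\cL_\lambda$.
\end{lemma}

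\begin{proof}
If $\sigma$ is a simple root moving the colors $D^\pm$, then $\cL_\lambda$ has bidegree $(\rho_{D^+}(\lambda),\rho_{D^-}(\lambda))$ on $Y_\sigma$, and we conclude by \ref{F3}. Otherwise, note that the $x_i$ lie in the open orbit of $W_\sigma$. Their stabilizers are connected and contain $\bT$, so they are determined by the tangent weights. If they were equal, then $W_\sigma$ would have a non-trivial equivariant automorphism, contrary to \ref{F4}.
\end{proof}

The last column of \eqref{eq:table} shows that the rescaling factor of $s$ is rational in cases (b) and (c), and has rational square in case (a). A Galois automorphism changing its sign would exchange $x_1$ and $x_2$, which Lemma \ref{lem:weights} forbids. So we may, and do, normalize each $s_\sigma$ over $\Q$ so that \eqref{eq:table} holds.

\subsection{Reduction at an odd prime}
Let $\fU$ be the algebra of distributions of $\tG$ over $\Z$. For a function or a section $f$, the $uf$ with $u\in\fU$ are the Taylor coefficients of $g\mapsto gf$ at $g=1$. Let $\phi$ be a power of $\prod_D\phi_D$ such that all the $\phi y_\beta$ and $\phi s_\sigma$ are global sections. The elements
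\[ u(\phi_D)/\phi_D \quad\text{and}\quad u(\phi y_\beta)/\phi, \qquad u\in\fU, \]
span a finitely generated subgroup $\cF$ of $\Q[y,s]$.

Fix an odd prime $p$. For $v\in\Q^\Sigma$, choose a discrete valuation ring $\cO$ dominating $\Z_{(p)}$ and containing elements $\pi_\sigma$ with $\mathrm{ord}_p(\pi_\sigma)=v_\sigma$. Put $s'_\sigma=s_\sigma/\pi_\sigma$ and $\cA_v=\cO[y,s']$. Let
\[ \sP=\{v\in\Q^\Sigma : \cF\subseteq\cA_v\}, \qquad O=\Q_{\geq0}^\Sigma. \]
Then $\sP$ is the polyhedron defined by the inequalities $\mathrm{ord}_p(c)+\langle v,w\rangle\geq0$, where $c\,y^ms^w$ runs over the terms of the generators of $\cF$. Those with $w=0$ hold, since they are computed on $\bG/P^-$, which is defined over $\Z$ with coordinates $y$. Hence $\sP\neq\emptyset$ and $\sP+O=\sP$.

Let $v\in\sP$. Taylor series multiply as formal power series, and the series of $g\phi_D/\phi_D$ has constant term $1$. So $u(\psi)/\psi\in\cA_v$ for every Laurent monomial $\psi$ in the $\phi_D$, and consequently $uy_\beta\in\cA_v$. By \eqref{eq:table} this gives $\sP\subseteq O$. As $s_\sigma f_\sigma$ is invariant, we also get $u(s_\sigma)/s_\sigma\in\cA_v$.

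It follows that the $(\cO\otimes\fU)$-module $V$ generated by $\phi$, the $\phi y_\beta$ and the $\phi s'_\sigma$ is contained in $\phi\cA_v$. It is a $\tG_\cO$-module, free of finite rank \cite[II.1.20]{Jan}. In the closure of $W$ in $\P(V^*)$, the open subset $\phi\neq0$ is $\Spec\cA_v$. The union of its translates is a smooth $\tG$-scheme over $\cO$ with generic fiber $W$. By Remark \ref{rk:linearization}, the bundles $\cO(D)$ extend to it with their linearizations.

Let $\ov W$ be its special fiber, over an algebraically closed field $k$. It has the local structure \ref{F2}, with coordinates $(y,s')$, and we denote its orbit closures by $\ov W_J$. We identify an invariant valuation $\nu$ with $(\nu(s'_\sigma))\in\Q^\Sigma$. Then $\ov W$ is the simple toroidal embedding with cone $O$. Let $\cV_v$ be its valuation cone. Let $E_v\subseteq\N\Sigma$ be the set of exponents of $s'$ that occur in the reductions of the elements of $\cF$. These correspond to the inequalities that are equalities at $v$, so the tangent cone of $\sP$ at $v$ is
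\[ C_v=\{\nu : \langle\nu,w\rangle\geq0 \text{ for all } w\in E_v\}. \]

We use three results of Knop on spherical homogeneous spaces over $k$. First, the Luna--Vust theory holds \cite[\S\S~3--4]{Kno91}. Second, if the stabilizers are reduced, then the dimension of the equivariant automorphism group is that of the largest subspace of the valuation cone \cite[Theorem 6.1]{Kno91}. Third, as $p\neq2$, the valuation cone is a Weyl chamber of a finite reflection group, for the scalar product induced by a fixed Weyl group invariant one \cite[\S~4]{Kno14}. Valuation cones, orbit closures and completeness are not affected by passing to the purely inseparable cover with reduced stabilizers.

\begin{lemma} \label{lem:cones}
Let $v\in\sP$.
\begin{enumerate}[(i),leftmargin=*]
\item We have $C_v\subseteq\cV_v$.
\item If $J\subseteq\Sigma$ and $E_v\cap\N J$ spans $\Q J$, then the valuation cone of $\ov W_J$ contains no line.
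\end{enumerate}
\end{lemma}

\begin{proof}
(i) Extend $\nu\in C_v$ to the valuation $\sum_w h_w(y)s'^w\mapsto\min\{\langle\nu,w\rangle : h_w\neq0\}$. It is non-negative on the reduction of $\cF$, hence on all the $u(\phi)/\phi$, $uy_\beta$ and $u(s'_\sigma)/s'_\sigma$. So $\nu(uf/\phi^m)\geq\nu(f/\phi^m)$ for every $u \in \fU$ and every global section $f$ of the line bundle of $\phi^m$. In a rational $\tG$-module the $\fU$-stable subspaces are $\tG$-stable, and every rational function is a quotient of two such sections. Thus $\nu$ is invariant.

(ii) Let $X'$ be the purely inseparable cover with reduced stabilizers of the open orbit of $\ov W_J$. Its open $\bB$-orbit is $P_u\times Z'$, where $Z'$ is the preimage of $\{y=0\}$. The scheme $Z'$ is smooth and homogeneous under $\bT$, so $Z'=\Spec k[\Lambda]$ for a lattice $\Lambda$ in $\Q J$.

Let $\varphi\in\Aut^{\tG}(X')^0$. It preserves every color, so it lifts to the pull-back of $\cO(D)$ fixing $\phi_D$. Linearizations for $\tG$ are unique, hence $\varphi$ fixes all the functions $u(\phi_D)/\phi_D$. In particular it fixes the functions $(e_{-\beta}\psi_\beta)/\psi_\beta$ of Lemma \ref{lem:psi}, which vanish on $Z'$. By Lemma \ref{lem:slice}, $\varphi(Z')=Z'$. So $\varphi$ fixes the $y_\beta$, and acts on $Z'$ by a translation. It then fixes the restriction of $\cF$, and therefore every monomial $s'^w$ with $w\in E_v\cap\N J$. This leaves finitely many choices for $\varphi$. Hence $\Aut^{\tG}(X')$ is finite, and we conclude by Knop's second result.
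\end{proof}

\begin{lemma} \label{lem:vertex}
We have $\sP=O$, and the variety $\ov W$ attached to $v=0$ is complete.
\end{lemma}

\begin{proof}
Let $v$ be a vertex of $\sP$. Then $E_v$ spans $\Q\Sigma$, so $\cV_v$ is a Weyl chamber containing no line. Any two of its elements therefore have a non-negative scalar product. If $v'$ is also a vertex, then $v'-v$ and $O$ lie in $C_v\subseteq\cV_v$, so $(v'-v,\nu)\geq0$ for all $\nu\in O$. Exchanging $v$ and $v'$ gives $v'=v$. Hence $\sP=v+O$ and $C_v=O$.

It follows that $E_v$ contains a positive multiple of each $\sigma$. By Lemma \ref{lem:cones}~(ii), the valuation cone of $\ov W_\sigma$ is a half-line, so $\ov W_\sigma$ is complete. Suppose that $\nu_\sigma<0$ for some $\nu\in\cV_v$. Then $O$ and the cone spanned by $\nu$ and the facet of $O$ orthogonal to $\sigma$ define a toroidal embedding, in which $\ov W_\sigma$ is not closed. This is impossible. So $\cV_v=O$, and $\ov W$ is complete.

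Finally, suppose that $v_\sigma>0$. Then $s_\sigma=\pi_\sigma s'_\sigma$ reduces to $0$. Let $\ov Y_\sigma\subseteq\ov W_\sigma$ be the analogue of $Y_\sigma$. By \eqref{eq:table}, the element $u_{-\beta_i}(c)$ acts on it by
\[ y_i\mapsto y_i/(1+cy_i), \qquad s'_\sigma\mapsto s'_\sigma/(1+cy_i)^{\langle\sigma,\beta_i^\vee\rangle}, \]
fixing the remaining coordinate in case (c). So minus the degree in $s'_\sigma$ is a $G_\sigma$-invariant valuation of the complete variety $\ov Y_\sigma$. By Lemma \ref{lem:orbits}, its center meets the chart on which $s'_\sigma$ is regular, which is absurd. Thus $v=0$.
\end{proof}

\begin{proposition} \label{prop:W}
The variety $W$ has a smooth projective $(\bG_\ad\rtimes\Theta_H)$-equivariant model over $R$, covered by the translates of $\Spec R[y,s]$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:vertex}, applied to all odd primes, $\cF\subseteq R[y,s]$. So the above construction can be done over $R$. It yields a smooth open subscheme, with complete non-empty fibers, of the closure of $W$ in $\P(V^*)$. This closure has connected fibers by Zariski's connectedness theorem, so the two coincide. The center of $\tG$ acts trivially, as it does generically.

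An element $\theta\in\Theta_H$ preserves $Z$, hence $\Z[y]$, and $\theta s_\sigma=c_\sigma s_{\theta\sigma}$ with $c_\sigma\in\Q^\times$. The condition $v \in \sP$ says that $\cA_v$ contains $\fU\cdot\Z[y]$ and the $u(\phi_D)/\phi_D$, and $\theta$ preserves this condition. So $\theta$ maps $\Z_{(p)}[y,s]$ to a ring $\cA_v$ with $v\in\sP=O$, which means that $\mathrm{ord}_p(c_\sigma)\leq0$. The same holds for $\theta^{-1}$, so $c_\sigma\in R^\times$. Thus $\theta$ acts on $\Spec R[y,s]$, and on the whole model by equivariance.
\end{proof}

\subsection{Automorphisms}
We now have the scheme $\cX$ over $R$, with properties (i)--(iii) of Proposition \ref{prop:family}. Multiplying the $s_\sigma$ by units does not change $\cX_1$ locally for the fppf topology, so we keep the normalization \eqref{eq:table}.

\begin{proposition} \label{prop:aut}
For every $R$-algebra $C$, the groups of $\bG$-automorphisms of $(\cX_0)_C$ and $(\cX_1)_C$ are $\T(C)$ and $A(C)$.
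\end{proposition}

\begin{proof}
An automorphism $\varphi$ preserves the union $P_u\times\T$ of the open $\bB$-orbits of the fibers, and is determined by its restriction to it. It multiplies $f_\lambda$ by $\lambda(a)$, for some $a\in\T(C)$, so it fixes the functions $(e_{-\beta}f_\beta)/f_\beta$. By Lemma \ref{lem:slice} it preserves the slice $y=0$, and hence it fixes the $y_\beta$. For $\cX_0$ this shows that $\varphi=a$.

For $\cX_1$ it remains to prove that $\sigma(a)=1$ for all $\sigma\in\Sigma$. On $\cX_1$ we have $s_\sigma=f_{-\sigma}$, and $\varphi$ fixes the polynomials $e_{-\beta}y_\gamma\in C[y,s]$. By \eqref{eq:table}, we get $\sigma(a)=1$ in cases (b) and (c), and $\sigma(a)^2=1$ in case (a). As $2$ is invertible, it suffices to exclude $\sigma(a)=-1$ when $C$ is an algebraically closed field.

In this situation $\varphi$ induces an automorphism of $\Omega_C$, which extends by equivariance to a $\bG$-automorphism $\ov\varphi$ of $W_C$. It fixes the rational functions $gf_\lambda/f_\lambda$ on $\bG\times W_C$, so it preserves the linearized bundles $\cL_\lambda$. The embedding of $Y_\sigma$ is defined over $R$ on the affine chart, so by equivariance it extends to a morphism $\P^1_R\times\P^1_R\to W_\sigma$. Thus $x_1$ and $x_2$ extend to $\bT$-fixed sections over $R$, along which the weights of Lemma \ref{lem:weights} are constant. If $\sigma(a)=-1$, then $\ov\varphi$ exchanges the two factors of $\P^1\times\P^1$, and hence exchanges $x_1$ and $x_2$. This contradicts Lemma \ref{lem:weights}.
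\end{proof}

\end{document}
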